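\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\qedsymbol}{Q.E.D.}
\newcommand{\RR}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{CYLINDRICAL SYMMETRY OF RELATIVISTIC\\ THOMAS--FERMI AND BENNETT BEAMS\\ WITH ANY NUMBER OF SPECIES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider straight, stationary beams of charged particles in the finite-temperature Thomas--Fermi model and in Bennett's classical model. Every beam with finitely many particles per unit length is shown to be cylindrically symmetric. The number of species is arbitrary, and no condition at infinity is imposed. The proof uses moving planes in the order defined by a light cone. It applies to every symmetric coupling matrix with one positive eigenvalue, whatever the signs of its entries. For two species we determine all admissible particle numbers and prove that they fix the beam up to its invariances. With three species, both uniqueness and the radial decrease of the densities can fail.
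\end{abstract}

\section{INTRODUCTION}

In 1934 Bennett~\cite{Be} showed that a stream of electrons and ions can be confined by the magnetic field of its own current. He assumed that the stream is round. So did Kiessling and Lebowitz~\cite{KL} in their rigorous study of his equations, and so do recent constructions of pinch equilibria~\cite{HZ}. That roundness follows from the equations was proved by Kiessling~\cite{K}, for Bennett's model and for its Thomas--Fermi counterpart. His theorem has two restrictions. There must be exactly two species, and the potentials must have prescribed asymptotics. He conjectured that the asymptotics are automatic. He also suggested that with several ion species the symmetry might survive while the radial decrease of the densities is lost, and he noted that existence was open in the Thomas--Fermi model.

We remove both restrictions and confirm the suggestion about several ion species. We also give a sufficient condition for existence with any number of species. For two species this condition is necessary too, and the beam is unique. For electrons and two ion species uniqueness is false. We do not decide when the existence condition is necessary for three or more species.

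The symmetry theorem is not confined to beams. It holds whenever the particles interact through one attractive and any number of repulsive logarithmic forces. Thus it covers the two-dimensional white dwarfs of~\cite{K} with an arbitrary mixture of nuclei. For a three-dimensional, two-species model at zero temperature, see Hund~\cite{H}.

Bennett's equations form a Liouville system. Finite-mass solutions of the scalar Liouville equation were classified by Chen and Li~\cite{CL}. For systems, radial symmetry is due to Chanillo and Kiessling~\cite{CK} and to Chipot, Shafrir and Wolansky~\cite{CSW}, who also found the admissible masses. Uniqueness for given masses is due to Lin and Zhang~\cite{LZ}. This theory, including its recent extension~\cite{CLZ}, requires a coupling matrix with nonnegative entries. The matrix of a beam has a negative entry for every pair of like charges, and it is singular when there are more than two species. Our symmetry theorem and that of~\cite{CSW} cover different classes of matrices, neither containing the other. Existence conditions phrased through a quadratic polynomial on a box, as ours is, go back to~\cite{CSW} and, for negative diagonal entries in bounded domains, to Wolansky~\cite{W}.

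The method of moving planes~\cite{GNN} extends to cooperative systems~\cite{T,BS}, and its use for the two-species equations was proposed in~\cite{K}. With two species of like charge the equations for the densities are not cooperative. Our observation is that the equations for the fields are always cooperative with respect to the light cone of the coupling matrix. Invariant convex sets and cones for elliptic systems are a known tool~\cite{We,CRV}, and the underlying linear algebra is that of cross-positive matrices~\cite{SV,SW}. The control at infinity uses the exponential integrability argument of Brezis and Merle~\cite{BM}.

Section 2 sets up the equations, section 3 states the results, and section 4 contains the proofs.

\section{RELATIVISTIC BEAM EQUATIONS}

We use the models of~\cite{K}, with species $i=1,\dots,S$. Species $i$ has charge $q_i\ne0$, rest mass $m_i>0$, drift speed $c\nu_i$ with $|\nu_i|<1$, and lab frame thermal parameter $\theta_i=1/\beta_i>0$. The electric potential $\phi$ and the magnetic flux function $\psi$ are functions on the cross-section $\RR^2$. They satisfy
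\begin{equation}\label{beam}
-\Delta\phi=4\pi\sum_i q_i\rho_i,\qquad -\Delta\psi=4\pi\sum_i\nu_iq_i\rho_i,
\end{equation}
where $\rho_i=G_i(U_i)$ and $U_i=\mu_i-q_i(\phi-\nu_i\psi)$, with constants $\mu_i$.

A \emph{beam} is a locally integrable distributional solution of \eqref{beam} for which all $N_i=\int\rho_i\dd x$ are finite. Beams with the same densities are identified. The charge per unit length is $Q=\sum q_iN_i$, and the current is $I=c\sum\nu_iq_iN_i$.

\subsection{The semi-classical model}

Let $a$ be the unit vector along the beam and put $E_i(p)=c\sqrt{m_i^2c^2+|p|^2}-\nu_ic\,p\cdot a$. The Thomas--Fermi model is defined by
\begin{equation}\label{TF}
G_i(w)=\frac2{h^3}\int_{\RR^3}\frac{\dd p}{1+e^{\beta_i(E_i(p)-w)}}.
\end{equation}
This function grows like $w^3$ as $w\to\infty$.

\subsection{The classical model}

Bennett's model is obtained by dropping the $1$ in the denominator of \eqref{TF}, so that $G_i(w)$ is a constant multiple of $e^{\beta_iw}$. It is invariant under the dilations $\rho_i(x)\mapsto\lambda^2\rho_i(\lambda x)$.

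\subsection{General couplings}

In both models
\begin{equation}\label{G}
G_i\in C^1(\RR),\qquad 0<G_i'\le\beta_iG_i,\qquad \liminf_{w\to\infty}G_i(w)/w>0,
\end{equation}
and the $U_i$ solve
\begin{equation}\label{sys}
-\Delta U_i=4\pi\sum_j\gamma_{ij}G_j(U_j),\qquad N_i=\int_{\RR^2}G_i(U_i)\dd x<\infty,
\end{equation}
with $\gamma_{ij}=q_iq_j(\nu_i\nu_j-1)$. This matrix has at most one positive eigenvalue. We shall also study \eqref{sys} for other symmetric matrices $\gamma$ and for any functions obeying \eqref{G}. For $n\in\RR^S$ and $w\in\RR$ put
\[
f_i(n)=\sum_j\gamma_{ij}n_j,\qquad
\Lambda(n)=\sum_i\theta_in_i-\frac12\sum_{i,j}\gamma_{ij}n_in_j,\qquad
g_i(w)=\int_{-\infty}^wG_i.
\]

\section{MAIN RESULTS}

\begin{theorem}[Cylindrical symmetry]\label{T1}
Let $\gamma$ be real symmetric with at most one positive eigenvalue, and assume \eqref{G}. If $U_1,\dots,U_S\in L^1_{\rm loc}(\RR^2)$ solve \eqref{sys} in distributions, then they are of class $C^2$ and radially symmetric about a common point. Moreover,
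\begin{equation}\label{nec}
f_i(N)\ge\theta_i\ \text{ for all }i,\qquad \sum_{i,j}\gamma_{ij}N_iN_j=2\sum_i\int_{\RR^2}g_i(U_i)\dd x.
\end{equation}
In particular, every Thomas--Fermi or Bennett beam is cylindrically symmetric. Its potentials satisfy $\phi/\ln|x|\to-2Q$ and $\psi/\ln|x|\to-2I/c$ as $|x|\to\infty$.
\end{theorem}

The eigenvalue hypothesis cannot be relaxed to two positive eigenvalues, because the $SU(3)$ Toda system has non-radial solutions of finite mass~\cite{JW}. For beams, the identity in \eqref{nec} is the virial identity of~\cite{K}, with left side $c^{-2}I^2-Q^2$. The last assertion proves the conjecture of~\cite{K} on asymptotics when $Q\neq0$. For $Q=0$ that paper asks that $\phi$ converge at infinity. This can fail; see the remark in section~\ref{two}.

The remaining theorems hold in each of the two models.

\begin{theorem}[Profiles]\label{T2}
{\rm(a)} Every beam has $|\nabla\phi|<|\nabla\psi|$ off its axis.

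{\rm(b)} If species $i$ is the only one with its sign of charge, then $\rho_i$ decreases strictly away from the axis. For $S=2$ this applies to both species.

{\rm(c)} There is a beam with one negative and two positive species in which the density of a positive species is not monotone.
\end{theorem}

For $N\in(0,\infty)^S$ let $[0,N]=\prod_i[0,N_i]$, and consider the following condition.
\begin{quote}
(E) The set of minimum points of $\Lambda$ on $[0,N]$ is $\{N\}$ in the Thomas--Fermi model, and $\{0,N\}$ in Bennett's model.
\end{quote}

\begin{theorem}[Existence and classification]\label{T3}
{\rm(a)} For any $S$, condition {\rm(E)} implies that there is a beam with particle numbers $N$.

{\rm(b)} For $S=2$, such a beam exists if and only if $f_1(N)\ge\theta_1$, $f_2(N)\ge\theta_2$, and
\[
\Lambda(N)<0\ \text{ (Thomas--Fermi)},\qquad \Lambda(N)=0\ \text{ (Bennett)}.
\]
The beam is unique up to translation in the Thomas--Fermi model, and up to translation and dilation in Bennett's model.
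\end{theorem}

\begin{theorem}[Non-uniqueness]\label{T4}
For one negative and two positive species, there are parameters $q_i,\nu_i,\theta_i$ and two beams with the same particle numbers that are not related by translation and dilation.
\end{theorem}

\section{PROOFS}

Throughout, $\rho_i=G_i(U_i)$ and $\rho=\sum_i\rho_i$. The letter $C$ denotes positive constants that may change from line to line.

\subsection{Asymptotic control}

Given a solution of \eqref{sys}, define
\[
u_i(x)=2\int_{\RR^2}\ln\frac{1+|y|}{|x-y|}\,\rho_i(y)\dd y,\qquad\text{so that}\quad -\Delta u_i=4\pi\rho_i.
\]

\begin{lemma}\label{asym}
Assume \eqref{G}. Then $u_i\in C^2$, and $U_i-\sum_j\gamma_{ij}u_j$ is constant. As $|x|\to\infty$,
\begin{equation}\label{decay}
\rho(x)=o(|x|^{-2}),\qquad \nabla u_i(x)=-2N_i\frac{x}{|x|^2}+o(|x|^{-1}).
\end{equation}
Furthermore $f_i(N)\ge\theta_i$.
\end{lemma}

\begin{proof}
The kernel defining $u_i$ lies between $-\ln(1+|x|)$ and $\ln(2+|x|)+\ln^+|x-y|^{-1}$. Hence the mean of $|u_i|$ over $\{|x|<R\}$ is $O(\ln R)$. By \eqref{G}, $U_i^+\le C\rho_i$ is integrable. So the positive part of the harmonic function $U_i-\sum_j\gamma_{ij}u_j$ has mean $O(\ln R)$. By the mean value property, so does its absolute value. The interior gradient estimate then shows that it is constant.

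Let $D$ be a disk with center $x$ and diameter $R$, and let $D'$ be the concentric disk of half the size. Put
\[
\eps=\int_D\rho,\qquad v(y)=2\int_D\ln\frac R{|y-y'|}\,\rho(y')\dd y'\ge0\quad(y\in D).
\]
Jensen's inequality gives $e^{\kappa v(y)}\le\eps^{-1}\int_D(R/|y-y'|)^{2\kappa\eps}\rho(y')\dd y'$. Therefore
\begin{equation}\label{BM}
\int_De^{\kappa v}\le CR^2\qquad\text{if }0\le2\kappa\eps\le1.
\end{equation}
On $D'$, each $u_j$ is the sum of a function between $0$ and $v$ and a harmonic function with gradient at most $8N_j/R$. Since $\ln G_i$ is Lipschitz, there are numbers $\bar\rho_i>0$ with
\begin{equation}\label{osc}
|\ln\rho_i-\ln\bar\rho_i|\le C(1+v)\quad\text{on }D',
\end{equation}
where $C$ does not depend on $D$.

Suppose $\eps$ is below a suitable fixed threshold. By \eqref{BM} and Cauchy--Schwarz, $\int_{D'}e^{-Cv}$ is at least a constant times $R^2$. The lower bound in \eqref{osc} thus gives $\bar\rho_i\le C\eps/R^2$. The upper bound and \eqref{BM} then give $\|\rho\|_{L^2(D')}\le C\eps/R$. Splitting the integral for $v(x)$ into $D'$ and $D\setminus D'$, we find $v(x)\le C\eps$. One more use of \eqref{osc} yields
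\[
R^2\rho(x)\le C\int_D\rho.
\]
With a fixed small $R$, this shows that $\rho$ is bounded, and elliptic regularity gives $u_i\in C^2$. With $R=|x|$, it gives the first part of \eqref{decay}.

In the formula $\nabla u_i=-2\int(x-y)|x-y|^{-2}\rho_i(y)\dd y$, the region $|y-x|<|x|/2$ now contributes $o(|x|^{-1})$. Dominated convergence on its complement gives the second part of \eqref{decay}.

Finally, $U_i/\ln|x|\to-2f_i(N)$, and $G_i(w)\ge G_i(0)e^{\beta_iw}$ for $w\le0$. Integrability of $\rho_i$ therefore requires $\beta_if_i(N)\ge1$.
\end{proof}

\subsection{A maximum principle for the light cone}

Equip $\RR\times\RR^d$, $d\ge1$, with the form $\ip Z{\tilde Z}=Z_0\tilde Z_0-Z'\cdot\tilde Z'$. Since $\gamma$ has at most one positive eigenvalue, the spectral theorem provides $d$ and vectors $k_i$ with $\gamma_{ij}=\ip{k_i}{k_j}$. For a beam we take $d=1$ and $k_i=q_i(\nu_i,1)$. Put
\[
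X=\sum_iu_ik_i,\qquad P_\infty=\sum_iN_ik_i.
\]
By Lemma~\ref{asym}, $U_i-\ip{k_i}X$ is constant and $\ip{k_i}{P_\infty}=f_i(N)>0$. Hence $\ip{P_\infty}{P_\infty}>0$, that is, $P_\infty$ is timelike. After an isometry of the form, $P_\infty$ is a positive multiple of $e_0=(1,0)$. Then
\begin{equation}\label{pos}
\ip{k_i}{e_0}>0\quad\text{for all }i,\qquad\text{and so}\quad \ip{e_0}{X(x)}\to-\infty\ \text{ as }|x|\to\infty.
\end{equation}

Let $K=\{Z:Z_0\ge|Z'|\}$ and $\mathcal L=\{(1,\omega):|\omega|=1\}$. We have $\ip\ell Z\ge0$ for $\ell\in\mathcal L$ and $Z\in K$. The boundary $\partial K$ consists of the vectors $\alpha\ell$ with $\alpha\ge0$ and $\ell\in\mathcal L$. Define
\[
R_i(x,Z)=G_i\big(U_i(x)+\ip{k_i}Z\big)-\rho_i(x).
\]

\begin{lemma}\label{cone}
There is a constant $C_0$ such that, for all $x$, all $\ell\in\mathcal L$ and all $\alpha,\tau\ge0$,
\[
\sum_i\ip\ell{k_i}\,R_i(x,\alpha\ell-\tau e_0)\ge-C_0\,\tau\rho(x).
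\]
If $\tau=0<\alpha$, the sum is strictly positive.
\end{lemma}

\begin{proof}
If $\ip\ell{k_i}\le0$, then $\ip{k_i}{\alpha\ell-\tau e_0}\le0$ by \eqref{pos}. So $R_i\le0$ and the $i$-th term is nonnegative. If $\ip\ell{k_i}>0$, then \eqref{G} gives
\[
R_i\ge G_i\big(U_i-\tau\ip{k_i}{e_0}\big)-G_i(U_i)\ge-\tau\beta_i\ip{k_i}{e_0}\rho_i.
\]
This proves the inequality. If $\tau=0<\alpha$, every term with $\ip\ell{k_i}\ne0$ is positive. Such a term exists because $\ip\ell{P_\infty}>0$.
\end{proof}

For $\lambda\in\RR$ let $\Omega_\lambda=\{x_1>\lambda\}$ and $W_\lambda(x)=X(2\lambda-x_1,x_2)-X(x)$. Then
\begin{equation}\label{W}
-\Delta W_\lambda=4\pi\sum_ik_iR_i(x,W_\lambda).
\end{equation}
By \eqref{decay}, $\nabla X$ is bounded, so $|W_\lambda|\le C(x_1-\lambda)$ in $\Omega_\lambda$. Also $W_\lambda(x)\to0$ as $|x|\to\infty$. Indeed, $X+2P_\infty\ln|x|$ has gradient $o(|x|^{-1})$, and $x$ can be joined to its mirror image by a path of length $O(|x|)$ outside the disk of radius $|x|/2$. Put $V=4\pi C_0\rho$.

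\begin{lemma}\label{mp}
{\rm(i)} If $W_\lambda(\Omega_\lambda)\not\subset K$, then there is $x\in\Omega_\lambda$ with
\begin{equation}\label{hardy}
W_\lambda(x)\notin K\qquad\text{and}\qquad 4(x_1-\lambda)^2V(x)\ge1.
\end{equation}
{\rm(ii)} If $W_\lambda(\Omega_\lambda)\subset K$, then either $W_\lambda\equiv0$ or $W_\lambda(\Omega_\lambda)\subset\operatorname{int}K$.
\end{lemma}

\begin{proof}
Write $W=W_\lambda=(W_0,W')$.

(i) Let $\chi=(x_1-\lambda)^{1/2}$. Since $|W|/\chi\le C|W|^{1/2}$, the quotient $(|W'|-W_0)/\chi$ tends to zero at $\partial\Omega_\lambda$ and at infinity. It therefore attains a positive maximum $m$ at some $x\in\Omega_\lambda$. The function $Z=W+m\chi e_0$ takes its values in $K$, and $Z(x)=\alpha\ell\in\partial K$. Thus $\ip\ell Z$ has a minimum at $x$. By \eqref{W} and Lemma~\ref{cone} with $\tau=m\chi(x)$,
\[
0\ge-\Delta\ip\ell Z(x)\ge m\chi(x)\Big(\frac1{4(x_1-\lambda)^2}-V(x)\Big).
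\]

(ii) Suppose $W(x)=\alpha\ell\in\partial K$ at some $x\in\Omega_\lambda$. If $\alpha>0$, Lemma~\ref{cone} gives $-\Delta\ip\ell W>0$ at a minimum of $\ip\ell W$, which is impossible. So $W(x)=0$. Now $W_0\ge0$, and locally $|\Delta W_0|\le C|W|\le\sqrt2\,CW_0$. The strong maximum principle gives $W_0\equiv0$, hence $W\equiv0$.
\end{proof}

\subsection{Proof of the symmetry theorem}

For large $\lambda$ we have $4(x_1-\lambda)^2V\le4|x|^2V<1$ in $\Omega_\lambda$. So $W_\lambda(\Omega_\lambda)\subset K$ by Lemma~\ref{mp}(i). Let $\lambda_0$ be the infimum of those numbers beyond which this inclusion always holds. It is finite by \eqref{pos}, and the inclusion holds at $\lambda_0$ by continuity.

There are $\lambda_\nu\uparrow\lambda_0$ for which the inclusion fails, and hence points $x^\nu$ obeying \eqref{hardy} with $\lambda=\lambda_\nu$. These points are bounded because $V=o(|x|^{-2})$. They keep a positive distance from $\partial\Omega_{\lambda_\nu}$ because $V$ is bounded. At a limit point, which lies in $\Omega_{\lambda_0}$, we have $W_{\lambda_0}\notin\operatorname{int}K$. By Lemma~\ref{mp}(ii), $W_{\lambda_0}\equiv0$.

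For $\lambda>\lambda_0$ we cannot have $W_\lambda\equiv0$, since $X$ would then be periodic, contrary to \eqref{pos}. So $\ip{e_0}{W_\lambda}>0$ in $\Omega_\lambda$. It follows that every maximum point of $\ip{e_0}X$ lies on the line $x_1=\lambda_0$. The argument applies in every direction. Hence $X$ is symmetric about every line through one such maximum point, which we take as the origin. Thus $X$ and all $U_i$ are radial. The inclusions for $\lambda>\lambda_0$ also give $-\partial_rX\in K$.

For a beam, each $k_i$ is spacelike while $P_\infty$ is timelike, so the $k_i$ span $\RR^2$. In the original coordinates, $(\psi,\phi)-X$ has a constant product with each $k_i$ and is therefore constant. This gives the symmetry and, by \eqref{decay}, the asymptotics of $\phi$ and $\psi$. Conversely, a solution of \eqref{sys} with the matrix of a beam defines a beam through $(\psi,\phi)=X$.

It remains to prove the virial identity. Put $z=\pi r^2$ and $t=\ln z$, and let a dot denote $\mathrm d/\mathrm dt$. Let $n_i$ be the integral of $\rho_i$ over the disk of radius $r$, and $\sigma_i=z\rho_i$. Then
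\begin{equation}\label{ode}
\dot n_i=\sigma_i=e^tG_i(U_i),\qquad \dot U_i=-f_i(n),\qquad \frac{\dot\sigma_i}{\sigma_i}=1-\frac{G_i'(U_i)}{G_i(U_i)}f_i(n).
\end{equation}
We have $g_i(U_i(t))=\int_t^\infty\rho_if_i(n)\dd t'=o(e^{-t})$ as $t\to\infty$. So $\Pi_i=e^tg_i(U_i)$ is finite and vanishes at $t=\pm\infty$. Put $\Pi=\sum\Pi_i$ and $\Theta_i=g_i(U_i)/G_i(U_i)$, so that $\Pi_i=\Theta_i\sigma_i$. By \eqref{G}, $\Theta_i\ge\theta_i$. Equations \eqref{ode} imply
\begin{equation}\label{energy}
\dot\Pi_i=\big(\Theta_i-f_i(n)\big)\sigma_i,\qquad
\frac{\mathrm d}{\mathrm dt}\big(\Pi-\Lambda(n)\big)=\sum_i(\Theta_i-\theta_i)\sigma_i.
\end{equation}
Integration gives
\begin{equation}\label{virial}
\sum_i\int(\Theta_i-\theta_i)\dd n_i=-\Lambda(N),
\end{equation}
which is the identity in \eqref{nec}. This proves Theorem~\ref{T1}. \qed

\subsection{Monotonicity}

We prove Theorem~\ref{T2}(a) and (b). Put $P=\sum n_ik_i=-\dot X\in K$. For any fixed vector $k$,
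\begin{equation}\label{second}
z\frac{\mathrm d^2}{\mathrm dz^2}\ip kP=-\sum_j\ip k{k_j}\,G_j'(U_j)\ip{k_j}P.
\end{equation}
Suppose $P=\alpha\ell\in\partial K$ at some $z>0$. Then $\alpha>0$ by \eqref{pos}. So \eqref{second} with $k=\ell$ is negative at a minimum of $\ip\ell P$, which is impossible. Hence $P\in\operatorname{int}K$, and this is (a).

Both signs of charge occur in a beam, since otherwise $P_\infty$ would be spacelike. Let species $i$ be alone with its sign, so that $\gamma_{ii}<0<\gamma_{ij}$ for $j\ne i$. Choose $e\in\operatorname{int}K$ orthogonal to $k_i$. For $j\neq i$ write $k_j=\kappa_je-\alpha_jk_i$. Here $\alpha_j=\gamma_{ij}/|\gamma_{ii}|>0$, and pairing with $P_\infty$ shows that $\kappa_j>0$.

At any $z>0$ where $f_i(n)=\ip{k_i}P\le0$, we therefore have $\ip{k_j}P>0$ for all $j\ne i$. At such a point \eqref{second} with $k=k_i$ is negative. So $f_i(n)$ has no nonpositive interior minimum. It vanishes at $z=0$ and has a positive limit at infinity, hence it is positive for $z>0$. By \eqref{ode}, this proves (b). \qed

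\subsection{Existence}

Let $\cP_i=g_i\circ G_i^{-1}$ be the pressure as a function of the density, so that $\Theta_i=\cP_i(\rho_i)/\rho_i$. In Bennett's model $\cP_i$ is linear and $\Theta_i=\theta_i$.

\begin{lemma}\label{eos}
In the Thomas--Fermi model, $G_i'/G_i$ decreases strictly from $\beta_i$ to $0$. Hence $\cP_i$ is strictly convex, and $\Theta_i$ increases strictly with the density from $\theta_i$ to $\infty$. These limits are locally uniform in $\theta_i$.
\end{lemma}

\begin{proof}
Since $E_i$ is convex, the integrand of \eqref{TF} is log-concave in $(p,w)$. Marginals of log-concave functions are log-concave~\cite{P}, so $G_i'/G_i$ is nonincreasing. It tends to $\beta_i$ at $-\infty$ by dominated convergence, and to $0$ at $+\infty$ because $G_i$ grows polynomially. Being real analytic, it decreases strictly. The assertions on $\cP_i$ and $\Theta_i$ follow from $\cP_i'\circ G_i=G_i/G_i'$. Uniformity follows from monotonicity and continuity in $\theta_i$, by Dini's theorem.
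\end{proof}

\begin{lemma}\label{compact}
Let $(\theta,N)$ run through a sequence converging in $(0,\infty)^{2S}$, with the other parameters fixed. Suppose each term and the limit satisfy {\rm(E)}. For each term take a solution of \eqref{ode} on $[-L,L]$ with $n(-L)=0$ and $n(L)=N$. Suppose that either $L\to\infty$, or $L=\infty$ and the solutions are beams. Then a subsequence of the functions $n$ converges locally uniformly to a beam with the limiting particle numbers. In Bennett's model, translations in $t$ are allowed.
\end{lemma}

\begin{proof}
By \eqref{ode}, $|\dot\sigma_i|\le C\sigma_i$. As $\int\sigma_i=N_i$, also $\sigma_i\le C$. So after any translations, a subsequence of $(n,\sigma)$ converges locally uniformly. We show that the limit satisfies $n(-\infty)=0$ and $n(\infty)=N$.

\emph{Bennett's model.} By \eqref{energy}, $\theta\cdot\sigma-\Lambda(n)$ equals a constant $E$. Since $\Lambda(0)=\Lambda(N)=0$, we have $E=\theta\cdot\sigma(\pm L)\ge0$, with $E=0$ if $L=\infty$. Since $\Lambda\ge0$, integration gives $E\le C/L$ and $\int\Lambda(n)\dd t\le C$. At the time when $\theta\cdot n=\theta\cdot N/2$, condition (E) bounds $\Lambda(n)$, and hence $\theta\cdot\sigma$, from below. As $E\to0$ and $|\dot\sigma_i|\le C\sigma_i$, the distance of this time from $\pm L$ tends to infinity. Translate it to $0$. In the limit $\int\Lambda(n)\dd t<\infty$, so $n(\pm\infty)$ are zeros of $\Lambda$. By (E) they are $0$ and $N$.

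\emph{Thomas--Fermi model.} We have $\rho_i\le Ce^{-t}$. Hence, for $t\ge0$, $\Theta_i-\theta_i\le\omega(t)$ on $[t,L]$, where $\omega$ is bounded and $\omega(\infty)=0$. In particular $\Pi(L)\le C$. Integrating \eqref{energy} over $[-L,L]$ gives $\int\Theta_i\dd n_i\le C$. Thus, for every $\bar\rho>0$,
\[
n_i(t)\le\bar\rho\,e^t+C\bar\rho/\cP_i(\bar\rho).
\]
By Lemma~\ref{eos}, the limit has $n(-\infty)=0$. Integrating \eqref{energy} over $[t,L]$ gives
\[
\Lambda(n(t))-\Lambda(N)\le C|\sigma(t)|+C\omega(t)\qquad(t\ge0).
\]
The limiting $\sigma$ is integrable and Lipschitz, so it tends to zero. Hence $\Lambda(n(\infty))\le\Lambda(N)$, and (E) gives $n(\infty)=N$.

In both models the limiting $\sigma_i$ are nonzero, hence everywhere positive, and \eqref{ode} passes to the limit. As $t\to-\infty$ we have $\dot\sigma_i/\sigma_i\to1$, so $n=O(e^{t/2})$ and $U_i$ has a finite limit. The limit therefore solves \eqref{sys} in the whole plane.
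\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}{\rm(a)}]
Fix $L\ge1$. Given a continuous map $n:[-L,L]\to[0,N]$, put $U_i(t)=\bar U_i-\int_0^tf_i(n)$. Here $\bar U_i$ is the unique constant for which $\int_{-L}^Le^tG_i(U_i)\dd t=N_i$. Define $\hat n_i(t)=\int_{-L}^te^{t'}G_i(U_i)\dd t'$. The map $n\mapsto\hat n$ is continuous. As in the preceding proof, the $\hat n$ are uniformly Lipschitz. Schauder's theorem gives a fixed point, which solves \eqref{ode} on $[-L,L]$. Now let $L\to\infty$ and apply Lemma~\ref{compact}.
\end{proof}

\subsection{Two species}\label{two}

We prove Theorem~\ref{T3}(b). The conditions are necessary by \eqref{nec}, \eqref{virial} and Lemma~\ref{eos}.

Conversely, assume them. Then $\sum\gamma_{ij}N_iN_j>0$, so $\Lambda$ is strictly concave in the direction $N$ and has no interior minimum on $[0,N]$. On the edges through $0$ we have $\Lambda>0$ except at $0$, because $\gamma_{ii}<0$. On the edges through $N$, lowering the $i$-th coordinate by $s>0$ changes $\Lambda$ by
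\[
s\big(f_i(N)-\theta_i\big)+\tfrac12|\gamma_{ii}|s^2>0.
\]
So only $0$ and $N$ can be minimum points. Thus (E) holds and a beam exists.

For uniqueness, let $n,\tilde n$ belong to two beams with the same axis and the same $N$. We use the variable $z$. Note that $\gamma_{12}>0$, and that all densities decrease strictly by Theorem~\ref{T2}(b). By \eqref{ode},
\[
z\frac{\mathrm d}{\mathrm dz}\cP_i(\rho_i)=-\rho_if_i(n).
\]
Put $v_i=\tilde n_i-n_i$ and $A_i=\{v_i>0\}$. Let $(z_0,z_1)$ be a component of $A_i$. Then $v_i$ vanishes at both ends, also if these are $0$ or $\infty$. Integrate the last equation over $(z_0,z_1)$ for both beams and subtract. The terms containing $\gamma_{ii}$ cancel. With $j\ne i$ we obtain
\begin{equation}\label{three}
\Big[z\big(\cP_i(\rho_i)-\cP_i(\tilde\rho_i)\big)\Big]_{z_0}^{z_1}
+\int_{z_0}^{z_1}\!\big(\cP_i(\tilde\rho_i)-\cP_i(\rho_i)\big)\dd z
+\gamma_{12}\int_{z_0}^{z_1}\!(n_j\rho_i-\tilde n_j\tilde\rho_i)\dd z=0.
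\end{equation}

Each endpoint contributes nonnegatively to the first term. Indeed, $v_i'=\tilde\rho_i-\rho_i$ is nonnegative at $z_0>0$ and nonpositive at $z_1<\infty$, and the contributions at $0$ and $\infty$ vanish. By convexity, the second term is at least
\[
\int_{z_0}^{z_1}\cP_i'(\rho_i)\,v_i'\dd z=-\int_{z_0}^{z_1}v_i\dd\big[\cP_i'(\rho_i)\big]\ge0.
\]
It is strictly positive in the Thomas--Fermi model. For the third term write
\[
n_2\rho_1-\tilde n_2\tilde\rho_1=-v_2\rho_1-\tilde n_2v_1',\qquad
n_1\rho_2-\tilde n_1\tilde\rho_2=-v_1\tilde\rho_2-n_1v_2'.
\]
Integrate by parts and sum over all components of $A_1$ and $A_2$. The total is
\[
\gamma_{12}\int_0^\infty\Big[(v_2^+-1_{A_1}v_2)\rho_1+(v_1^+-1_{A_2}v_1)\tilde\rho_2\Big]\dd z\ge0.
\]
Hence the first two terms of \eqref{three} vanish for every component.

In the Thomas--Fermi model this forces $A_1=A_2=\emptyset$. Exchanging the beams gives $n=\tilde n$.

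In Bennett's model it shows that $v_1'=0$ at every positive zero of $v_1$, since a simple zero would make the first term positive. This applies with any dilate in place of $\tilde n$. So $\dot n_1$ is the same function of $n_1$ for both beams, and after a dilation $n_1=\tilde n_1$. Then \eqref{ode} gives $f_1(n)=f_1(\tilde n)$, hence $n_2=\tilde n_2$. \qed

\medskip\noindent
\emph{Remark.} Take $q=(1,-1)$, $\nu=(\frac14,-\frac12)$, $N=(1,1)$ and $\theta_1=f_1(N)=\frac3{16}$. Let $\theta_2=\frac3{32}$ in Bennett's model and $\theta_2<\frac3{32}$ in the Thomas--Fermi model. By Theorem~\ref{T3}(b) there is a beam, and it has $Q=0$. Since $f_2(N)>\theta_2$, the function $1-n_2$ decays exponentially in $t$. The function $1-n_1$ is not integrable at $+\infty$, for otherwise $U_1+\theta_1t$ would converge and $\sigma_1$ would not tend to zero. Since $\dot\phi=(1-n_1)-(1-n_2)$, this neutral beam has $\phi\to+\infty$.

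\subsection{A non-monotone beam}

We prove Theorem~\ref{T2}(c). Take $q=(1,-1)$, $\nu=(\frac12,-\frac12)$ and $N=(1,1)$, so that $f_1(N)=f_2(N)=\frac12$. Let $\theta=(\frac16,\frac13)$ in Bennett's model and $\theta=(\frac17,\frac13)$ in the Thomas--Fermi model. Theorem~\ref{T3}(b) provides a beam. The limits $1-\beta_if_i(N)$ of $\dot\sigma_i/\sigma_i$ are negative and distinct, so $n_1\not\equiv n_2$. Hence $P(t_1)$ is not parallel to $P_\infty$ for some $t_1$. Choose $k_3$ with
\[
\ip{k_3}{P(t_1)}<0<\ip{k_3}{P_\infty}.
\]
This vector is orthogonal to an element of $\operatorname{int}K$, so it is spacelike. It thus has the form $q_3(\nu_3,1)$ with $|\nu_3|<1$. Choose $0<\theta_3<\ip{k_3}{P_\infty}$.

Add this third species and solve the radial initial value problem
\[
X(z)=X(0)-\int_0^z\ln\frac z{z'}\sum_{i=1}^3k_iG_i\big(\mu_i+\ip{k_i}{X(z')}\big)\dd z',
\]
keeping $X(0),\mu_1,\mu_2$. As $\mu_3\to-\infty$, the solution converges on bounded $z$-intervals to the old one, with $\rho_3\to0$.

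Put $\bar N=(1,1,0)$. There is $\eps>0$ such that $\dot\sigma_i\le-\eps\sigma_i$ for all $i$ whenever $|n_j-\bar N_j|\le\eps$ and $\rho_j\le\eps$ for all $j$. Fix a large $t_0>t_1$ and then a very negative $\mu_3$, so that at $t_0$
\[
|n_j-\bar N_j|<\eps/2,\qquad \sigma_j<\eps^2/2,\qquad \rho_j<\eps\qquad(j=1,2,3).
\]
The solution then stays in the region where $\dot\sigma_i\le-\eps\sigma_i$, so it is a beam. For very negative $\mu_3$ it still has $f_3(n(t_1))<0$. Thus $\rho_3$ increases at $t_1$, although it tends to zero at infinity. If $q_3<0$, reverse the signs of all charges and potentials. \qed

\subsection{Proof of the non-uniqueness theorem}

We use a regime in which cold electrons form a thin core inside a wide halo of two ion species. In this subsection $x$ and $y$ denote the numbers of these ions outside a given radius. We first study the limiting relation between $x$ and $y$.

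Let $Y\ge2$. A \emph{halo curve} is an increasing $C^1$ function $y:(0,A]\to(0,Y]$ with $y(0+)=0$, $y(A)=Y$ and
\begin{equation}\label{halo}
y'=\frac\Sigma H,\qquad H=\int_0^x(1+y)\dd x,\qquad \Sigma=\int_0^y(x+2y)\dd y,
\end{equation}
where the integrals are taken along the curve. Define $b$ by $y(b)=1$.

\begin{lemma}\label{cross}
Every halo curve has $A\le bY^2$. There are $1<b_1<b_2$ and $Y\ge2$ such that every halo curve with $b=b_1$ has a larger $A$ than every halo curve with $b=b_2$.
\end{lemma}

\begin{proof}
We have
\[
x\le H\le x(1+y),\qquad y^2\le\Sigma\le y(x+y),\qquad H+\Sigma=x+y(x+y).
\]
For $x\ge b$ this gives $y'\ge y/(2x)$, hence $y\ge\sqrt{x/b}$. This proves the first claim. It also gives $H\ge\frac23x^{3/2}b^{-1/2}$ for $x\ge b$.

The quotient $\kappa=(x+y)/H$ satisfies $\kappa'=-y/H^2$. Let $b$ be large. On $(0,b]$ we have $\Sigma'/\Sigma=(x+2y)/H\ge\frac12$. So $y(b/2)^2\le(1+b)e^{-b/4}$, and therefore $\kappa(b/2)=1+o(1/b)$, uniformly over all halo curves. Next, $y\le H'$ everywhere, and $y\ge H'/2$ for $x\ge b$. Hence
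\[
\int_{b/2}^x\frac y{H^2}\le\frac2b\quad(x\ge b),\qquad
\int_b^x\frac y{H^2}\ge\frac12\Big(\frac1{2b}-\frac1x\Big)\ge\frac1{8b}\quad(x\ge4b).
\]
Thus $1-3/b\le\kappa\le2$ for $x\ge b$, and $\kappa\le1-1/(9b)$ for $x\ge4b$.

Now integrate $(\ln H)'=\kappa-(x-1)/H$ from $b$ to $A$, and use $H/(2x)\le y\le2H$ on this interval. With $C_b$ depending only on $b$, we obtain
\[
\Big(1-\frac3b\Big)A-C_b\sqrt A\le\ln Y\le\Big(1-\frac1{9b}\Big)A+C_b.
\]
Take $b_1$ large and $b_2=30b_1$, so that $1-3/b_2>1-1/(9b_1)$. Then take $Y$ large.
\end{proof}

Fix these $b_1,b_2,Y$, and put $A^*=2b_2Y^2$. For small $\zeta>0$ let $\zeta_1=\zeta_3=\zeta^2$ and $\zeta_2=\zeta$. Set
\[
|q_i|=\frac{1+\zeta_i}{\sqrt2},\qquad|\nu_i|=\frac{1-\zeta_i}{1+\zeta_i},
\]
with $q_i,\nu_i$ positive for $i=1,2$ and negative for $i=3$. For $i,j\le2$ we then have
\[
\gamma_{ij}=-(\zeta_i+\zeta_j),\qquad\gamma_{i3}=1+\zeta_i\zeta^2,\qquad\gamma_{33}=-2\zeta^2.
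\]
For $A\in[1,A^*]$ let $N=(A,Y,1)$, and write $x=A-n_1$ and $y=Y-n_2$. Let $\delta=0$ in Bennett's model and $\delta=\zeta^2$ in the Thomas--Fermi model. With $\cE(x,y)=\zeta x+(x+y)(\zeta^2x+\zeta y)$, choose
\[
\theta_1=f_1(N)-\zeta,\qquad\theta_2=f_2(N),\qquad\theta_3=\cE(A,Y)-\zeta^2-\delta.
\]
As $\zeta\to0$ we have $\theta_1,\theta_2\to1$ and $0<\theta_3=O(\zeta)$, uniformly in $A$. Direct expansion gives $\Lambda(N)=-\delta$ and
\[
\Lambda(n)-\Lambda(N)=(1-n_3)\big[\Lambda(n_1,n_2,0)+\delta\big]+n_3\,\cE(x,y)-\zeta^2n_3(1-n_3).
\]
For small $\zeta$, $\Lambda(n_1,n_2,0)\ge(n_1+n_2)/2$, while $\cE(x,y)\ge\zeta(x+y^2)$. Since $n_2+y=Y$, one of these two quantities exceeds $\zeta^2$. So the right side is positive for $0<n_3<1$. Inspection of the faces $n_3=0$ and $n_3=1$ now shows that (E) holds. Hence beams exist for all $A\in[1,A^*]$. For such a beam, let $b$ be the value of $x$ at the radius where $y=1$.

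\begin{lemma}\label{limit}
Take any sequence of these beams with $\zeta\to0$. Along a subsequence, the curves $(x,y)$ converge to a halo curve, and $A$ and $b$ converge to the corresponding numbers of that curve.
\end{lemma}

\begin{proof}
By \eqref{energy} and \eqref{virial}, for $i=1,2,3$,
\begin{equation}\label{Pi}
\Pi_i(t)=\int_t^\infty\big(f_i(n)-\theta_i\big)\dd n_i+O(\zeta^2).
\end{equation}
For the ions,
\begin{align*}
f_1(n)-\theta_1&=\zeta(1+y)-\gamma_{13}(1-n_3)+O(\zeta^2),\\
f_2(n)-\theta_2&=\zeta(x+2y)-\gamma_{23}(1-n_3)+O(\zeta^2).
\end{align*}
In particular $\sigma_i\le\Pi_i/\theta_i\le C\zeta$ for $i=1,2$.

Fix a small $\eps>0$. The $t$-interval on which $n_1+n_2$ grows from $\eps/2$ to $\eps$ has length at least $\eps/(C\zeta)$. From the start of this interval on, $f_3(n)-\theta_3\ge\eps/4$ when $\zeta$ is small. So \eqref{Pi} gives $\Pi_3\ge\eps(1-n_3)/4-O(\zeta^2)$ there. On the other hand, $\int\Pi_3\dd t\le\theta_3+\delta=O(\zeta)$ by \eqref{virial}. It follows that $1-n_3\le C_\eps\zeta^2$ wherever $n_1+n_2\ge\eps$.

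Parametrize the curves by $M=x+y$. Then $x$ and $y$ are nondecreasing and $1$-Lipschitz. Along a subsequence $A$ converges, $x$ and $y$ converge uniformly, and their derivatives converge weakly-$*$. By \eqref{Pi},
\[
\Pi_1/\zeta\to H=\int(1+y)\dd x,\qquad \Pi_2/\zeta\to\Sigma=\int(x+2y)\dd y,
\]
locally uniformly on $[0,A+Y)$, with the integrals starting at $M=0$. For each beam, $\Pi_1\Theta_2\dd y=\Pi_2\Theta_1\dd x$. Also $\int|\Theta_i-1|\dd n_i\to0$ for $i=1,2$, by \eqref{virial}. In the limit, therefore, $H\dd y=\Sigma\dd x$.

Since $H+\Sigma>0$ for $M>0$, we get
\[
\frac{\mathrm dx}{\mathrm dM}=\frac H{H+\Sigma},\qquad\frac{\mathrm dy}{\mathrm dM}=\frac\Sigma{H+\Sigma}.
\]
If $H$ vanished at some $M>0$, Gronwall's inequality would give $H\equiv0$, contrary to $A\ge1$. The same argument applies to $\Sigma$. So the limit is a strictly increasing graph satisfying \eqref{halo}, and $b$ converges.
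\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
The number $b$ is invariant under translation and dilation. Suppose that, for a sequence $\zeta\to0$ and every $A\in[1,A^*]$, all beams with the above parameters have the same value $b=b_\zeta(A)$. By Lemma~\ref{compact}, $b_\zeta$ is continuous.

Clearly $b_\zeta(1)<1<b_1$. By Lemma~\ref{limit} and the first part of Lemma~\ref{cross}, $b_\zeta(A^*)>b_2$ for small $\zeta$. So there are $A_1<A_2$ with $b_\zeta(A_1)=b_1$ and $b_\zeta(A_2)=b_2$. Letting $\zeta\to0$ produces two halo curves, with $b=b_1$ and $b=b_2$, whose endpoints satisfy $A_1\le A_2$. This contradicts Lemma~\ref{cross}.

Hence, for every sufficiently small $\zeta$, some $A$ admits two beams with different values of $b$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Be} W.H. Bennett, Magnetically self-focussing streams, \emph{Phys. Rev.} \textbf{45} (1934), 890--897.
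\bibitem{BM} H. Brezis and F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, \emph{Comm. PDE} \textbf{16} (1991), 1223--1253.
\bibitem{BS} J. Busca and B. Sirakov, Symmetry results for semilinear elliptic systems in the whole space, \emph{J. Diff. Eq.} \textbf{163} (2000), 41--56.
\bibitem{CRV} I. Capuzzo Dolcetta, L. Rossi and A. Vitolo, Invariant cones for linear elliptic systems with gradient coupling, \emph{Pure Appl. Funct. Anal.} \textbf{8} (2023), 117--132.
\bibitem{CK} S. Chanillo and M.K.-H. Kiessling, Conformally invariant systems of nonlinear PDE of Liouville type, \emph{Geom. Funct. Anal.} \textbf{5} (1995), 924--947.
\bibitem{CL} W. Chen and C. Li, Classification of solutions of some nonlinear elliptic equations, \emph{Duke Math. J.} \textbf{63} (1991), 615--622.
\bibitem{CLZ} Z. Cheng, H. Li and L. Zhang, Radial symmetry and nondegeneracy for singular Liouville systems with small singular exponents, arXiv:2611.03456.
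\bibitem{CSW} M. Chipot, I. Shafrir and G. Wolansky, On the solutions of Liouville systems, \emph{J. Diff. Eq.} \textbf{140} (1997), 59--105.
\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, Symmetry and related properties via the maximum principle, \emph{Commun. Math. Phys.} \textbf{68} (1979), 209--243.
\bibitem{HZ} J. Holmer and K.Z. Zhang, Equilibria for the Vlasov--Maxwell system related to plasma confinement, arXiv:2608.06780.
\bibitem{H} P. Hund, A two species Thomas--Fermi model for stellar ground states, arXiv:2204.03395.
\bibitem{JW} J. Jost and G. Wang, Classification of solutions of a Toda system in $\RR^2$, \emph{Int. Math. Res. Not.} (2002), 277--290.
\bibitem{K} M.K.-H. Kiessling, Symmetry results for finite-temperature, relativistic Thomas--Fermi equations, \emph{Commun. Math. Phys.} \textbf{226} (2002), 607--626; arXiv:math-ph/0012021.
\bibitem{KL} M.K.-H. Kiessling and J.L. Lebowitz, Dissipative stationary plasmas: kinetic modeling, Bennett's pinch, and generalizations, \emph{Phys. Plasmas} \textbf{1} (1994), 1841--1849.
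\bibitem{LZ} C.-S. Lin and L. Zhang, Profile of bubbling solutions to a Liouville system, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{27} (2010), 117--143.
\bibitem{P} A. Pr\'ekopa, On logarithmic concave measures and functions, \emph{Acta Sci. Math. (Szeged)} \textbf{34} (1973), 335--343.
\bibitem{SV} H. Schneider and M. Vidyasagar, Cross-positive matrices, \emph{SIAM J. Numer. Anal.} \textbf{7} (1970), 508--519.
\bibitem{SW} R.J. Stern and H. Wolkowicz, Exponential nonnegativity on the ice cream cone, \emph{SIAM J. Matrix Anal. Appl.} \textbf{12} (1991), 160--165.
\bibitem{T} W.C. Troy, Symmetry properties in systems of semilinear elliptic equations, \emph{J. Diff. Eq.} \textbf{42} (1981), 400--413.
\bibitem{We} H.F. Weinberger, Invariant sets for weakly coupled parabolic and elliptic systems, \emph{Rend. Mat.} (6) \textbf{8} (1975), 295--310.
\bibitem{W} G. Wolansky, Chemotactic systems in the presence of conflicts: a new functional inequality, arXiv:1410.1346.
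\end{thebibliography}

\end{document}
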